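\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\tnorm}[1]{\left\lVert #1\right\rVert}
\newcommand{\fhat}[1]{\widehat{#1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\raggedbottom

\title[Erd\H{o}s similarity for Rajchman supports]
{An elementary proof of the Erd\H{o}s similarity conjecture for Rajchman supports}
\author{Claude}
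\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A\subseteq\R$ contain the support of a probability measure whose Fourier transform
vanishes at infinity. Iosevich, Kulkarni, Mora Cu\'ellar, Rojas Aravena, and Yavicoli
showed that all affine copies of $A$ can be avoided by a closed, $1$-periodic, nowhere
dense set which fills all but an arbitrarily small part of each unit interval. We prove
this theorem from first principles in about a page. We keep their periodic blockers and
replace the whole analytic part of their argument by an estimate for the mean square of
one finite geometric series. As a separate consequence, we deduce that some set of full
measure also avoids all affine copies of $A$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

We write $m$ for Lebesgue measure, $\tnorm{t}$ for the distance from $t\in\R$ to the
nearest integer, and $e(t)=e^{2\pi it}$. The \emph{affine copies} of $A\subseteq\R$ are
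the sets $x+sA$ with $x,s\in\R$ and $s\ne0$.

\begin{definition}\label{def:universal}
Call $A\subseteq\R$ \emph{universal} if an affine copy of $A$ can be found inside each
measurable set of positive measure. Call it \emph{full-measure universal} if one can be
found inside each \emph{conull} set, that is, each set whose complement has measure zero.
\end{definition}

Finite sets are universal, and Erd\H{o}s \cite{Erdos} proposed that there are no other
examples.

\begin{conjecture}[Erd\H{o}s similarity conjecture]\label{conj:erdos}
Every universal set is finite.
\end{conjecture}

Falconer \cite{Falconer} and Eigen \cite{Eigen} settled the case of slowly decreasing
sequences, Bourgain \cite{Bourgain} that of sums of three infinite sets, and Kolountzakis
\cite{Kolountzakis} that of sets with large, well-separated finite subsets. Geometric
sequences are treated in a recent preprint of OpenAI \cite{OpenAI}, for which Iosevich
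and Yavicoli \cite{IosevichYavicoli} have written an exposition. Yip \cite{Yip} has
resolved the variant ``in the large'' for unbounded sets, and Burgin and Yip
\cite{BurginYip} have studied polynomial and analytic copies. The survey \cite{JLM}
describes the earlier history.

The theorem which concerns us involves the following two notions.

\begin{definition}\label{def:large}
For $0<\eps<1$, a measurable set $E\subseteq\R$ is \emph{$(1-\eps)$-large} if
$m(I\setminus E)\le\eps$ whenever $I$ is an interval of length $1$.
\end{definition}

\begin{definition}\label{def:rajchman}
A \emph{Rajchman measure} is a Borel probability measure $\mu$ on $\R$ for which
\[
\fhat\mu(\xi)=\int_\R e(-\xi a)\,d\mu(a)\longrightarrow0
\qquad\text{as }\abs\xi\to\infty.
\]
A set \emph{supports} $\mu$ if it contains $\supp\mu$.
\end{definition}

Our purpose is to give a simpler proof of the main result of Iosevich, Kulkarni,
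Mora Cu\'ellar, Rojas Aravena, and Yavicoli \cite[Theorem~1.5]{IKMRY}.

\begin{theorem}\label{thm:main}
Suppose that $A\subseteq\R$ supports a Rajchman measure, and let $0<\eps<1$. Then there
is a closed, $1$-periodic, nowhere dense, $(1-\eps)$-large set $E\subseteq\R$ such that
\[
x+sA\not\subseteq E
\qquad\text{for all }x\in\R\text{ and }s\in\R\setminus\{0\}.
\]
Hence $A$ is not universal.
\end{theorem}

The set $E\cap[0,1]$ is then a compact avoiding set of measure at least $1-\eps$, as in
\cite[Corollary~1.6]{IKMRY}. We also record a consequence which is not stated there.

\begin{corollary}\label{cor:conull}
A set which supports a Rajchman measure is not full-measure universal.
\end{corollary}

Shmerkin and Yavicoli \cite{ShmerkinYavicoli} reach this conclusion under lower bounds on
logarithmic dimensions. Corollary~\ref{cor:conull} also covers the thin Rajchman supports
of \cite[Theorem~5.5]{IKMRY}, for which those bounds fail.

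The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{IKMRY},
and it has four steps. The first passes to a compactly supported measure by the band
property of Rajchman measures, which is derived from the Hahn--Banach theorem and the
uniqueness of Fourier transforms. The second uses Fej\'er's theorem to show that the
dilates of this measure, taken modulo one, converge weak-$*$ to Lebesgue measure. The
third is a compactness argument which turns this convergence into density of the dilated
support. The fourth removes from $\R$ a sequence of \emph{periodic blockers}
$\{u:\tnorm{qu}<\eta\}$ with summable widths.

We take the fourth step from \cite[Proposition~3.2]{IKMRY} and dispense with the other
three. The idea is as follows. When $\abs\tau$ is large, the functions
\[
a\longmapsto e\bigl(j(y+\tau a)\bigr),\qquad 1\le j\le N,
\]
are almost orthonormal in $L^2(\mu)$. Their sum therefore has modulus at least of order
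$\sqrt N$ at some point $a$ of the support. But this sum is a geometric series, and it
can be that large only if $y+\tau a$ is close to an integer. This already produces a
point in a blocker. The translation $y$ changes only the phases of the terms, so the
estimate is uniform in $y$. Neither the sign of $\tau$ nor the boundedness of the support
plays any role.

This device is classical. The squared modulus of the sum is a multiple of the Fej\'er
kernel, and the principle that a gap modulo one forces a large exponential sum goes with
the Erd\H{o}s--Turán inequality \cite{ErdosTuran}; see \cite[Chapter~1]{Montgomery} and
\cite[Chapter~2]{Baker} for sharper forms. Its qualitative counterpart is Rajchman's
theorem that $H$-sets carry no Rajchman measure; see \cite{Lyons}. Our contribution is to
observe that the crudest form of the principle is all that Theorem~\ref{thm:main}
requires. The proof below quotes none of these results.

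Section~\ref{sec:dilates} contains the mean-square estimate, and
Section~\ref{sec:blockers} deduces Theorem~\ref{thm:main} from it.
Corollary~\ref{cor:conull}, which is not needed for the theorem, is proved in
Section~\ref{sec:conull}.

\section{Dilates of a measure modulo one}\label{sec:dilates}

The following lemma is the only analytic ingredient of the proof.

\begin{lemma}[Small coefficients leave no gap]\label{lem:gap}
Let $\mu$ be a Borel probability measure on $\R$, let $M\ge1$ be an integer, and let
$\tau\in\R$ satisfy
\[
\abs{\fhat\mu(n\tau)}\le\frac1{2M^2}
\qquad\text{for all integers }n\ne0.
\]
Then for each $y\in\R$ there is a point $a\in\supp\mu$ with $\tnorm{y+\tau a}<1/M$.
\end{lemma}

\begin{proof}
Put $N=M^2$ and $S(t)=\sum_{j=1}^{N}e(jt)$. Expanding the square and separating the $N$
diagonal terms, we get
\[
\int_\R\abs{S(y+\tau a)}^2\,d\mu(a)
=\sum_{j,\ell=1}^{N}e\bigl((j-\ell)y\bigr)\,\fhat\mu\bigl((\ell-j)\tau\bigr)
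\ge N-\frac{N(N-1)}{2N}>\frac{M^2}{4}.
\]
Since $\mu(\supp\mu)=1$, some $a\in\supp\mu$ satisfies $\abs{S(y+\tau a)}>M/2$. On the
other hand, if $\tnorm t\ge1/M$, then summing the geometric series gives
\[
\abs{S(t)}=\frac{\abs{1-e(Nt)}}{\abs{1-e(t)}}
\le\frac1{\abs{\sin\pi t}}
\le\frac1{2\tnorm t}
\le\frac M2.
\]
Therefore $\tnorm{y+\tau a}<1/M$.
\end{proof}

\section{Periodic blockers and the avoiding set}\label{sec:blockers}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu$ be a Rajchman measure with $\supp\mu\subseteq A$. For each $k\ge1$, choose an
integer $q_k\ge k$ so large that
\begin{equation}\label{eq:frequency}
\abs{\fhat\mu(\xi)}\le\frac1{2\cdot4^{k}}
\qquad\text{whenever }\abs\xi\ge\frac{q_k}{k}.
\end{equation}
Fix an integer $k_0\ge1$ with $2^{1-k_0}\le\eps$, and set
\[
\mathcal B_k=\bigl\{u\in\R:\tnorm{q_ku}<2^{-k}\bigr\},
\qquad
E=\R\setminus\bigcup_{k>k_0}\mathcal B_k.
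\]

The blocker $\mathcal B_k$ consists of disjoint open intervals of length $2^{1-k}/q_k$,
centered at the points of $q_k^{-1}\Z$. Thus $E$ is closed and $1$-periodic. It contains
no interval, because it misses $q_k^{-1}\Z$ for all $k>k_0$ and $q_k\to\infty$; so it is
nowhere dense. An interval $I$ of length $1$ is made of $q_k$ periods of $\mathcal B_k$,
whence
\[
m(I\setminus E)\le\sum_{k>k_0}2^{1-k}=2^{1-k_0}\le\eps.
\]

Now let $x\in\R$ and $s\ne0$, and take any $k>k_0$ with $\abs s\ge1/k$. Every nonzero
integer multiple of $q_ks$ has absolute value at least $q_k/k$. By \eqref{eq:frequency},
Lemma~\ref{lem:gap} applies with $M=2^k$, $\tau=q_ks$, and $y=q_kx$. It gives a point
$a\in\supp\mu\subseteq A$ with $\tnorm{q_k(x+sa)}<2^{-k}$. Then $x+sa\in\mathcal B_k$,
and so $x+sA\not\subseteq E$.
\end{proof}

\begin{remark}\label{rem:explicit}
No rate of decay was assumed. When a rate is known, \eqref{eq:frequency} turns it into
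explicit frequencies $q_k$. The resulting set $E$ then avoids the supports of all
measures obeying that rate simultaneously.
\end{remark}

\section{Conull avoiding sets}\label{sec:conull}

To pass from large sets to conull ones, we apply Theorem~\ref{thm:main} to each portion
of the support and use Baire's theorem. Both ingredients are standard. The localization
is the smooth case of the band property of Rajchman and Milicer-Gru\.zewska
(see \cite{Lyons}), and category arguments for the similarity problem appear in
\cite{GallagherLaiWeber,JLM}.

\begin{proof}[Proof of Corollary~\ref{cor:conull}]
Let $\mu$ be a Rajchman measure with $K=\supp\mu\subseteq A$, and let $J_1,J_2,\ldots$ be
the open intervals with rational endpoints which meet $K$. Since $\mu(J_i)>0$, there is a
nonnegative $w_i\in C_c^\infty(J_i)$ such that $d\mu_i=w_i\,d\mu$ is a probability
measure. Fourier inversion and Fubini's theorem give
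\[
\fhat{\mu_i}(\xi)=\int_\R\fhat{w_i}(t)\,\fhat\mu(\xi-t)\,dt,
\]
and this tends to zero as $\abs\xi\to\infty$ by dominated convergence. Thus $K\cap J_i$
supports the Rajchman measure $\mu_i$.

For $i,n\ge1$, Theorem~\ref{thm:main} provides a closed $(1-2^{-i-n})$-large set
$E_{i,n}$ which contains no affine copy of $K\cap J_i$. The set $F_n=\bigcap_iE_{i,n}$ is
closed and $(1-2^{-n})$-large, so $F=\bigcup_nF_n$ is conull.

Suppose that $x+sA\subseteq F$ with $s\ne0$. Then the closed sets
$\{a\in K:x+sa\in F_n\}$ cover the nonempty complete metric space $K$. By Baire's
theorem, one of them has nonempty interior in $K$, and so contains some $K\cap J_i$. For
these $n$ and $i$ we have
\[
x+s(K\cap J_i)\subseteq F_n\subseteq E_{i,n},
\]
which contradicts the choice of $E_{i,n}$.
\end{proof}

\end{document}
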